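\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Hol}{\mathrm{Hol}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title[Hypercyclic Truncated Toeplitz Operators]{Hypercyclic truncated Toeplitz operators with analytic symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baranov and Lishanskii asked whether a truncated Toeplitz operator can be hypercyclic. We prove that it can, even with a symbol in the disk algebra. In fact, if a singular inner function $\theta$ decays slowly enough along radii, then a generic analytic symbol gives a hypercyclic operator on the model space $K_\theta$. Conversely, such a symbol can exist only if $\theta$ is cyclic in the Bergman space. None of these operators is weakly mixing. We also show that a harmonic linear polynomial never gives a hypercyclic truncated Toeplitz operator.
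\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Throughout, $\DD$ is the open unit disk, $\TT$ is its boundary, and $m$ is normalized arc length on $\TT$. We write $\overline{D}(z,r)$ for the closed disk with center $z$ and radius $r$. The symbols $H^p$, $A(\DD)$ and $\Hol(\overline{\DD})$ stand for the Hardy spaces, the disk algebra and the functions analytic near $\overline{\DD}$.

The \textit{model space} of a nonconstant inner function $\theta$ is
\[
K_\theta=H^2\ominus\theta H^2 .
\]
Let $P_\theta$ be the orthogonal projection of $L^2(\TT)$ onto $K_\theta$. The \textit{truncated Toeplitz operator} with symbol $\varphi\in L^\infty(\TT)$ is given by
\[
A^\theta_\varphi f=P_\theta(\varphi f),\qquad f\in K_\theta .
\]
Background on these spaces and operators can be found in \cite{Nik,Sar3}.

Hypercyclic Toeplitz operators are plentiful. On $H^2$, the examples of Rolewicz \cite{Rol} and of Godefroy and Shapiro \cite{GS} have co-analytic symbols. Shkarin \cite{Shk3} treated the symbols $a\overline z+c_0+c_1z$, and much larger classes were studied in \cite{BL1,ABCL,FGO}. On the Bergman space there are recent results of Abad \cite{Aba} and of Leng, Zhang and Zhao \cite{LZZ}. For model spaces, Baranov and Lishanskii raised the following questions.

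\begin{ques}[\cite{BL2}]\label{Q}
(a) Is there a hypercyclic truncated Toeplitz operator?

(b) Given a singular inner function $\theta$, is there one on $K_\theta$ whose symbol is analytic or co-analytic?
\end{ques}

The earlier results that we know of are all negative.

\begin{thm}[\cite{BL2}]\label{T:BL}
Let $\theta$ be a nonconstant inner function.
\begin{enumerate}
\item If $\theta$ has a zero in $\DD$ and $\varphi\in H^\infty$, then neither $A^\theta_\varphi$ nor $A^\theta_{\overline\varphi}$ is hypercyclic.
\item Let $\varphi(z)=a\overline z+c_0+c_1z$ with $0<|a|<|c_1|$, and put $\beta=a/c_1$. If $z\theta(z)-(\beta/z)\theta(\beta/z)$ has no singular inner factor in the annulus $|\beta|<|z|<1$, then $A^\theta_\varphi$ is not hypercyclic.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Shk1}]\label{T:Shk}
No operator on $L^2[0,1]$ that commutes with the Volterra operator is weakly supercyclic. In particular, none is hypercyclic.
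\end{thm}

Through Sarason's model of the Volterra operator \cite{Sar1}, Theorem \ref{T:Shk} gives a negative answer to Question \ref{Q}(b) for $\theta(z)=\exp\frac{z+1}{z-1}$.

The usual criteria cannot produce a positive answer. They imply that $T\oplus T$ is hypercyclic, and this never happens for a truncated Toeplitz operator $T$ (Lemma \ref{L:sym}). Any example is therefore also a counterexample to Herrero's problem on direct sums. That problem was solved by De la Rosa and Read \cite{DR}, and on Hilbert space by Bayart and Matheron \cite{BM1}, with operators built for the purpose; see also \cite{Shk2}.

In Section \ref{S3} we answer Question \ref{Q}(a) affirmatively. We first show that if $A^\theta_\varphi$ is hypercyclic for some $\varphi\in H^\infty$, then $\theta$ is cyclic in the Bergman space (Theorem \ref{T:nec}). We then consider singular inner functions $\theta$ whose measure $\mu$ satisfies
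\begin{equation}\label{sub}
\liminf_{r\to1^-}\frac{\log|\theta(r\zeta)|}{\log(1-r)}=0\qquad\text{for $\mu$-almost every }\zeta\in\TT .
\end{equation}
For these we prove that a generic analytic symbol gives a hypercyclic operator (Theorem \ref{T:main}). Condition \eqref{sub} is a pointwise, little-$o$ relative of H.~S.~Shapiro's sufficient condition for cyclicity in the Bergman space \cite{Sha}. The two theorems do not decide Question \ref{Q}(b) for every $\theta$. On a natural one-parameter scale of Cantor measures, they decide it for all values of the parameter except one (Corollary \ref{C:Cantor}).

Our method resembles the spectral argument of Leng, Zhang and Zhao \cite[Lemma 3.4]{LZZ}. They have a scalar identity that holds on an open set too small to contain the spectrum. They pass to an auxiliary operator whose spectrum lies in that set, apply the analytic functional calculus, and evaluate the resulting operator identity at a cyclic vector. We take the same three steps with the identity $g^kp=q$, where $p$ and $q$ are polynomials and $g$ is defined on a union of small disjoint disks. In \cite{LZZ} the spectrum is shrunk by a dilation. Here it is shrunk by deleting a small part of $\mu$, and the main work is to do this while keeping $g$ close to a prescribed symbol in operator norm.

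Some borrowed ideas are as follows. The norm estimate uses contours and duality as in Carleson's proof of the corona theorem (see \cite{Gar}). Combining $k$-th roots with Baire's theorem recalls Kaufman's construction of Kronecker sets \cite{Kau}; for category arguments in linear dynamics, see \cite{GMM}. The necessary condition adapts the derivation argument of \cite{Shk1}.

In Section \ref{S4} we remove the hypothesis on $\theta$ from Theorem \ref{T:BL}(b). We also show that a hypercyclic truncated Toeplitz operator can act on the model space of a Blaschke product.

\section{Preliminaries}

\noindent\textbf{2.1.~Linear dynamics}
\vspace{5pt}

A bounded operator $T$ on a nonzero separable complex Hilbert space is \textit{hypercyclic} if some orbit $\{T^nx:n\geqslant0\}$ is dense. Every tail of that orbit is then dense as well. The following facts are standard; see \cite{BM2,GP}.

\begin{lem}\label{L:dyn}
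Let $T$ and $T'$ be operators on such spaces.
\begin{enumerate}
\item $T$ is hypercyclic if and only if, for all nonempty open sets $U$ and $V$, there is a $k\geqslant1$ with $T^k(U)\cap V\neq\varnothing$.
\item If $T$ is hypercyclic, then $T^*$ has no eigenvalues, the spectrum $\sigma(T)$ meets $\TT$, and $T$ is neither normal nor a contraction.
\item If $T$ is hypercyclic and $YT=T'Y$ for a bounded operator $Y$ with dense range, then $T'$ is hypercyclic.
\end{enumerate}
\end{lem}

The operator $T$ is \textit{weakly mixing} if $T\oplus T$ is hypercyclic. Mixing, chaotic and frequently hypercyclic operators are all weakly mixing \cite{GP}.

\vspace{5pt}
\noindent\textbf{2.2.~Truncated Toeplitz operators}

\vspace{5pt}
\noindent\textit{2.2.1. Analytic symbols}
\vspace{5pt}

Put $S_\theta=A^\theta_z$. For $\varphi\in H^\infty$ we have $\varphi\theta H^2\subseteq\theta H^2$, so
\begin{equation}\label{mod}
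A^\theta_\varphi P_\theta f=P_\theta(\varphi f),\qquad f\in H^2 .
\end{equation}
Let $\vartheta$ be a nonconstant inner divisor of $\theta$. Then $P_\vartheta$ maps $K_\theta$ onto $K_\vartheta$, and $P_\vartheta A^\theta_\varphi=A^\vartheta_\varphi P_\vartheta$ on $K_\theta$. Hence hypercyclicity passes from $A^\theta_\varphi$ to $A^\vartheta_\varphi$.

\begin{thm}[Sarason \cite{Sar2}]\label{T:Sar}
Every operator $T$ commuting with $S_\theta$ equals $A^\theta_b$ for some $b\in H^\infty$ with $\|b\|_\infty=\|T\|$.
\end{thm}

\noindent\textit{2.2.2. Singular inner functions}
\vspace{5pt}

By a \textit{singular measure} we mean a nonzero finite positive Borel measure $\mu$ on $\TT$ with $\mu\perp m$. It defines the inner function
\[
\theta_\mu(z)=\exp\Big(-\int_\TT\frac{\xi+z}{\xi-z}\dd\mu(\xi)\Big),
\]
which is analytic and zero-free on $\CC\setminus\supp\mu$. The spectral mapping theorem \cite[Lecture III]{Nik} states that
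\begin{equation}\label{spec}
\sigma(A^{\theta_\mu}_\varphi)=\varphi(\supp\mu),\qquad\varphi\in A(\DD).
\end{equation}
We call $\mu$ \textit{sublogarithmic} if $\theta=\theta_\mu$ satisfies \eqref{sub}.

A nonempty closed set $F\subseteq\TT$ is a \textit{Beurling--Carleson set} if $\log\dist(\cdot,F)\in L^1(\TT)$. Equivalently, $m(F)=0$ and $\sum m(I)\log(1/m(I))<\infty$, where $I$ runs over the complementary arcs. For $\gamma>-1$, let $L^2_{a,\gamma}$ be the space of analytic functions on $\DD$ that are square integrable against $(1-|z|^2)^\gamma$ times area measure. Thus $L^2_{a,0}$ is the Bergman space.

\begin{thm}[Korenblum \cite{Kor}, Roberts \cite{Rob}]\label{T:KR}
Let $\gamma>-1$. The function $\theta_\mu$ is cyclic in $L^2_{a,\gamma}$, that is, $\theta_\mu L^2_{a,\gamma}$ is dense in $L^2_{a,\gamma}$, if and only if $\mu$ vanishes on every Beurling--Carleson set.
\end{thm}

\noindent\textit{2.2.3. Complex symmetry}
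\vspace{5pt}

The formula $\mathcal Cf=\theta\overline{zf}$ on $\TT$ defines an antiunitary involution of $K_\theta$, and $\mathcal CA^\theta_\varphi\mathcal C=A^\theta_{\overline\varphi}=(A^\theta_\varphi)^*$; see \cite{Sar3}. The second assertion below is a form of Deddens' observation that the direct sum of an operator and its transpose is never cyclic.

\begin{lem}\label{L:sym}
Let $\varphi\in L^\infty(\TT)$ and $T=A^\theta_\varphi$. Then $T$ is hypercyclic if and only if $A^\theta_{\overline\varphi}$ is. Moreover, $T\oplus T$ is not cyclic, so $T$ is not weakly mixing.
\end{lem}

\begin{proof}
The homeomorphism $\mathcal C$ carries the orbits of $T$ to those of $A^\theta_{\overline\varphi}$. The bilinear form $[f,g]=\langle f,\mathcal Cg\rangle$ is nondegenerate and satisfies $[Tf,g]=[f,Tg]$. So if $(f,g)\neq(0,0)$, the functional $(u,v)\mapsto[u,g]-[f,v]$ is nonzero and vanishes at every $(T^nf,T^ng)$.
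\end{proof}

\section{Dynamical properties of the operator \texorpdfstring{$A^\theta_\varphi$}{A}}\label{S3}

The symbols in this section are analytic. We start with the restrictions that hypercyclicity places on $\theta$ and $\varphi$.

\begin{thm}\label{T:nec}
Let $\varphi\in H^\infty$ and suppose that $A^\theta_\varphi$ is hypercyclic. Then, up to a unimodular constant, $\theta=\theta_\mu$ for a singular measure $\mu$, and
\begin{enumerate}
\item $\mu$ vanishes on every Beurling--Carleson set, so $\theta$ is cyclic in the Bergman space;
\item if $\varphi\in A(\DD)$, then $|\varphi|=1$ on $\supp\mu$;
\item $\varphi\notin\Hol(\overline\DD)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{T:BL}(a), $\theta$ is singular. To prove (a), suppose that $\mu(F)>0$ for a Beurling--Carleson set $F$, and let $\vartheta=\theta_{\mu|_F}$. Then $A^\vartheta_\varphi$ has a hypercyclic vector $f$.

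Let $w$ be the outer function with $|w|=\dist(\cdot,F)^2$ on $\TT$. For each $\xi\in F$, the inequality $|w(z)|\leqslant|z-\xi|^2$ holds on $\TT$. It then holds on $\DD$, because $(z-\xi)^2$ is outer. Since $|\vartheta'(z)/\vartheta(z)|\leqslant2\mu(F)\dist(z,F)^{-2}$, we get $w\vartheta'\in\vartheta H^\infty$.

Let $\mathcal I$ be the closure of $\vartheta L^2_{a,4}$ in $L^2_{a,4}$. This subspace is invariant under multiplication by $H^\infty$, and it is proper by Theorem \ref{T:KR}. Let $\Pi$ be the quotient map onto $L^2_{a,4}/\mathcal I$. Define
\[
L_1g=w\varphi\,(fg'-f'g),\qquad L_2g=w\varphi'fg,\qquad g\in H^2 .
\]
The standard estimates
\[
|g(z)|\leqslant\frac{\|g\|_2}{(1-|z|)^{1/2}},\qquad|g'(z)|\leqslant\frac{2\|g\|_2}{(1-|z|)^{3/2}},\qquad|\varphi'(z)|\leqslant\frac{\|\varphi\|_\infty}{1-|z|}
\]
give $|L_ig(z)|\leqslant C\|g\|_2(1-|z|)^{-2}$. Thus $L_1$ and $L_2$ are bounded from $H^2$ to $L^2_{a,4}$. Both map $\vartheta H^2$ into $\mathcal I$; for $L_1$ this uses $w\vartheta'\in\vartheta H^\infty$. Differentiation gives $L_1(\varphi^nf)=nL_2(\varphi^nf)$. By \eqref{mod}, the vector $g_n=(A^\vartheta_\varphi)^nf$ differs from $\varphi^nf$ by an element of $\vartheta H^2$. Therefore
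\begin{equation}\label{der}
\Pi L_1g_n=n\,\Pi L_2g_n,\qquad n\geqslant1 .
\end{equation}

Every $g\in K_\vartheta$ is the limit of a subsequence of $\{g_n\}$. Dividing \eqref{der} by $n$ and passing to the limit, we find that $\Pi L_2=0$ on $K_\vartheta$. Now \eqref{der} shows that $\Pi L_1=0$ on $K_\vartheta$, and hence on $H^2$. In particular,
\[
w\varphi f=L_1(z)-zL_1(1)\in\mathcal I .
\]
It follows that $wg_n\in\mathcal I$ for all $n\geqslant1$. Hence $wK_\vartheta\subseteq\mathcal I$, and so $wH^2\subseteq\mathcal I$. Since $w$ is outer, $\mathcal I$ contains $H^2$, which is dense in $L^2_{a,4}$. This contradiction proves (a).

For (b), suppose that $|\varphi(\zeta)|\neq1$ at some $\zeta\in\supp\mu$. Let $\nu$ be the restriction of $\mu$ to a closed arc centered at $\zeta$ on which $|\varphi|\neq1$. Then $A^{\theta_\nu}_\varphi$ is hypercyclic, but its spectrum misses $\TT$ by \eqref{spec}. This contradicts Lemma \ref{L:dyn}(b).

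Finally, (a) implies that $\mu$ has no atoms, so $\supp\mu$ is infinite. If $\varphi\in\Hol(\overline\DD)$, then (b) forces the real-analytic function $|\varphi|^2-1$ to vanish on all of $\TT$. Then $A^\theta_\varphi$ is a contraction, which is impossible.
\end{proof}

The sufficient condition requires four lemmas. The first produces the auxiliary operator: after a small loss of mass, the spectrum lies in small disjoint disks on whose boundaries the inner function is not too small.

\begin{lem}\label{L:cover}
Let $\mu$ be sublogarithmic, let $F\subseteq\TT$ be compact, and let $0<\varepsilon<\min\{1/2,\mu(F)\}$. There are pairwise disjoint disks $\Delta_j=\overline D(\zeta_j,t_j)$, $1\leqslant j\leqslant N$, with $\zeta_j\in F$ and $t_j<\varepsilon$, and a measure $0\leqslant\nu\leqslant\mu$, such that
\begin{enumerate}
\item $\nu(\TT)>\mu(F)-\varepsilon$;
\item $\supp\nu$ lies in the interior of $\bigcup_j\Delta_j$;
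\item $|\theta_\nu|\geqslant t_j^{1/2}$ on $\DD\cap\partial\Delta_j$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an integer $L>16\mu(\TT)/\varepsilon$ and put $c=1/(820L^2)$. For $\zeta\in\TT$ and $0<s<1$, write
\[
M_\zeta(s)=\mu(\overline D(\zeta,s)),\qquad Q_\zeta(s)=\int_\TT\frac{s}{s^2+|\xi-\zeta|^2}\dd\mu(\xi).
\]
Since $|\xi-(1-s)\zeta|^2=s^2+(1-s)|\xi-\zeta|^2$, we have $Q_\zeta(s)\leqslant-\log|\theta_\mu((1-s)\zeta)|$. So for $\mu$-almost every $\zeta\in F$, there are arbitrarily small $s<\varepsilon$ with $Q_\zeta(s)\leqslant c\log(1/s)$. As $\mu$ is singular, we also have $M_\zeta(t)/t\to\infty$ as $t\to0$ for $\mu$-almost every $\zeta$. Fix such a point $\zeta$ and such an $s$, and drop the subscript.

Put $s_i=2^{-i}s$. Let $n\geqslant0$ be the first index with $M(s_{n+1})\geqslant M(s_n)/8$. It exists, since otherwise $M(s_i)/s_i\to0$. Set $\rho=s_n$. For $i\leqslant n$ we have
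\[
M(s_i)/s_i\leqslant4^{-i}M(s)/s\leqslant2\cdot4^{-i}Q(s).
\]
The kernel $\rho/(\rho^2+d^2)$ is at most $2s/(s^2+d^2)$ if $d>s$, at most $1/s_i$ if $s_{i+1}<d\leqslant s_i$, and at most $1/s_n$ if $d\leqslant s_n$. Hence
\begin{equation}\label{Qrho}
Q(\rho)\leqslant2Q(s)+\sum_{i=0}^n\frac{M(s_i)}{s_i}\leqslant5Q(s)\leqslant5c\log\frac1\rho .
\end{equation}
Divide $(\rho/2,\rho]$ into $L$ intervals of equal length. One of them, say $(t^-,t^+]$, satisfies
\begin{equation}\label{ann}
M(t^+)-M(t^-)\leqslant\frac{M(\rho)}L\leqslant\frac{8M(\rho/2)}L\leqslant\frac{8M(t^+)}L .
\end{equation}

Thus $\mu$-almost every $\zeta\in F$ is the center of arbitrarily small disks $\overline D(\zeta,t^+)$ of this kind. By Vitali's covering theorem for Radon measures \cite[Theorem 2.8]{Mat}, a disjoint subfamily covers $\mu$-almost all of $F$. Keep finitely many of its members $\overline D(\zeta_j,t_j^+)$, of total measure greater than $\mu(F)-\varepsilon/2$, and let $\rho_j$ and $t_j^-$ be the associated numbers. Put $t_j=(t_j^-+t_j^+)/2$, and let $\nu$ be the restriction of $\mu$ to $\bigcup_j\overline D(\zeta_j,t_j^-)$. Then (b) is clear. By \eqref{ann}, the deleted annuli have total measure at most $8\mu(\TT)/L<\varepsilon/2$, which gives (a).

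Let $z\in\DD\cap\partial\Delta_j$ and $\xi\in\supp\nu$. Either $|\xi-\zeta_j|\leqslant t_j^-$ or $|\xi-\zeta_j|>t_j^+$. In both cases $\rho_j\leqslant4L|\xi-z|$, and therefore $|\xi-\zeta_j|\leqslant5L|\xi-z|$. Also $1-|z|^2\leqslant2\rho_j$. Using \eqref{Qrho} and $t_j<\rho_j$, we obtain
\[
-\log|\theta_\nu(z)|=\int_\TT\frac{1-|z|^2}{|\xi-z|^2}\dd\nu(\xi)\leqslant82L^2Q_{\zeta_j}(\rho_j)\leqslant\frac12\log\frac1{t_j}.
\]
This is (c).
\end{proof}

By \eqref{spec}, the analytic functional calculus of $S_{\theta_\nu}$ applies to every function analytic near $\bigcup_j\Delta_j$. The point of the next estimate is that its constant does not depend on the number of disks.

\begin{lem}\label{L:norm}
Let $\nu$ and $\Delta_j$ be as in Lemma \ref{L:cover}, and put $S=S_{\theta_\nu}$. Let $\psi\in A(\DD)$, and let $\ell$ be equal to a constant $\lambda_j$ near each $\Delta_j$. Then
\[
\|A^{\theta_\nu}_\psi-\ell(S)\|\leqslant C_0\max_j\Big(t_j^{-1/2}\sup_{\Delta_j\cap\overline\DD}|\psi-\lambda_j|\Big),
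\]
where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
We first check that arc length on $\bigcup_j(\DD\cap\partial\Delta_j)$ is a Carleson measure with an absolute bound. Let $\xi\in\TT$ and $h>0$, and consider the disks $\Delta_j$ that meet $\overline D(\xi,h)$. Those with $t_j\leqslant h$ cut disjoint arcs of length at least $2t_j$ out of $\TT\cap\overline D(\xi,3h)$, so their perimeters add up to at most $3\pi^2h$. Each of the others contains a disk of radius $h$ lying in $\overline D(\xi,3h)$. There are thus at most nine of them, and each contributes length at most $2\pi h$ inside $\overline D(\xi,h)$.

Let $\Gamma$ be the union of the positively oriented curves $\partial(\Delta_j\cap\DD)$. By Carleson's embedding theorem \cite[Chapter II]{Gar}, there is an absolute constant $C_0$ such that $\int_\Gamma|G|\,|\mathrm dz|\leqslant2\pi C_0\|G\|_1$ for all polynomials $G$.

Write $\mathcal N(u)=\max_j\big(t_j^{-1/2}\sup_{\Delta_j\cap\overline\DD}|u|\big)$, and let $u$ and $G$ be polynomials. The function $uG/\theta_\nu$ is analytic near the closure of $\DD\setminus\bigcup_j\Delta_j$. We apply Cauchy's theorem there, and then use Lemma \ref{L:cover}(c) and the fact that $|\theta_\nu|=1$ almost everywhere on $\TT$. This gives
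\[
\Big|\frac1{2\pi\ii}\int_\TT\frac{uG}{\theta_\nu}\dd z\Big|=\Big|\frac1{2\pi\ii}\int_\Gamma\frac{uG}{\theta_\nu}\dd z\Big|\leqslant C_0\,\mathcal N(u)\|G\|_1 .
\]
By density, the bound for the integral over $\TT$ holds for every $G\in H^1$. For $f,g\in K_{\theta_\nu}$ we have $\overline g=z\,\mathcal Cg/\theta_\nu$ on $\TT$, so
\[
\langle u(S)f,g\rangle=\int_\TT uf\overline g\dd m=\frac1{2\pi\ii}\int_\TT\frac{uf\,\mathcal Cg}{\theta_\nu}\dd z .
\]
Taking $G=f\,\mathcal Cg$, we conclude that $\|u(S)\|\leqslant C_0\,\mathcal N(u)$.

Choose polynomials $u_n\to\psi$ uniformly on $\overline\DD$. By Runge's theorem, choose polynomials $v_n\to\ell$ uniformly on $\bigcup_j\Delta_j$, which is a neighborhood of $\sigma(S)$. Then $(u_n-v_n)(S)\to A^{\theta_\nu}_\psi-\ell(S)$ in norm, and $\mathcal N(u_n-v_n)\to\mathcal N(\psi-\ell)$. The lemma follows.
\end{proof}

The next lemma is our counterpart of \cite[Lemma 3.4]{LZZ}.

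\begin{lem}\label{L:key}
Let $\mu$ be sublogarithmic, and let $F\subseteq\TT$ be compact with $\mu(F)>0$. Let $\psi\in A(\DD)$ be Lipschitz on $\overline\DD$ with $|\psi|=1$ on $F$. Let $p$ and $q$ be polynomials without zeros on $\TT$, and let $\delta>0$. Then there are a singular measure $\nu\leqslant\mu$, a function $b\in H^\infty$ and an integer $k\geqslant1$ such that
\[
\nu(\TT)>\mu(F)-\delta,\qquad\|b\|_\infty<\delta,\qquad(\psi+b)^kp-q\in\theta_\nu H^2 .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{L:cover} with $\varepsilon<\delta$ so small that $C_0\Lip(\psi)\varepsilon^{1/2}<\delta$ and $pq$ has no zeros within distance $\varepsilon$ of $\TT$. Put $S=S_{\theta_\nu}$, and let $\ell=\psi(\zeta_j)$ near $\Delta_j$. By Lemma \ref{L:norm},
\[
\|A^{\theta_\nu}_\psi-\ell(S)\|\leqslant C_0\Lip(\psi)\max_jt_j^{1/2}<\delta .
\]

Since the disks are disjoint, $q/p$ has an analytic logarithm $h$ near their union. For $k\geqslant1$, let $\ell_k$ be equal near each $\Delta_j$ to a $k$-th root of unity closest to the unimodular number $\psi(\zeta_j)$. Put $g_k=\ell_k\ee^{h/k}$. Then
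\begin{equation}\label{root}
g_k^k\,p=q\qquad\text{near }\textstyle\bigcup_j\Delta_j,
\end{equation}
and $g_k\to\ell$ uniformly on $\bigcup_j\Delta_j$. Hence $g_k(S)\to\ell(S)$ in norm, and we may fix $k$ with $\|g_k(S)-A^{\theta_\nu}_\psi\|<\delta$. Theorem \ref{T:Sar} provides $b\in H^\infty$ with $\|b\|_\infty<\delta$ and $g_k(S)=A^{\theta_\nu}_{\psi+b}$. The functional calculus turns \eqref{root} into
\[
(A^{\theta_\nu}_{\psi+b})^k\,p(S)=q(S).
\]
Evaluating at the cyclic vector $P_{\theta_\nu}1$ and using \eqref{mod}, we get $P_{\theta_\nu}[(\psi+b)^kp-q]=0$.
\end{proof}

It remains to see that there are enough symbols $\psi$ to which Lemma \ref{L:key} applies.

\begin{lem}\label{L:correct}
Let $F\subseteq\TT$ be a nonempty compact set with $m(F)=0$. Let $p$ be a polynomial without zeros on $\TT$, and let $d>\max_F\big|\log|p|\big|$. There are Lipschitz functions $\psi_n\in A(\DD)$, unimodular on $F$, such that $\psi_n\to p$ in $H^2$,
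\[
\|\psi_n\|_\infty\leqslant\max\{1,\|p\|_\infty\}\qquad\text{and}\qquad\limsup_{n\to\infty}\|\psi_n-p\|_\infty\leqslant(\ee^{2d}-1)\|p\|_\infty .
\]
\end{lem}

\begin{proof}
For a smooth real function $v$ on $\TT$, let $\mathcal Hv(z)=\int_\TT\frac{\xi+z}{\xi-z}v(\xi)\dd m(\xi)$. This analytic function is smooth on $\overline\DD$, has real part $v$ on $\TT$, and satisfies $\|\mathcal Hv\|_2\leqslant2\|v\|_2$.

Choose smooth functions $\chi_n:\TT\to[0,1]$ with $\chi_n=1$ on $F$ and $\int\chi_n\dd m\to0$. Put
\[
h_n=1+\tan\Big(\frac\pi4(\mathcal H\chi_n-1)\Big),\qquad\kappa_n=\re h_n|_\TT .
\]
On the strip $-\pi/4\leqslant\re z\leqslant0$, the tangent has modulus at most $1$ and nonpositive real part. It is purely imaginary on $\re z=0$. Hence $|h_n|\leqslant2$, $0\leqslant\kappa_n\leqslant1$, and $\kappa_n=1$ on $F$. Moreover, $h_n(0)$ is real and tends to $0$. So $h_n=\mathcal H\kappa_n$ and $\int\kappa_n\dd m\to0$.

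Next choose a smooth $\chi:\TT\to[0,1]$, equal to $1$ on $F$, such that $v=\chi\log|p|$ satisfies $|v|\leqslant d$. Define
\[
\psi_n=p\exp(-\mathcal H(v\kappa_n)).
\]
On $\TT$ we have $|\psi_n|=|p|^{1-\chi\kappa_n}$. Thus $|\psi_n|=1$ on $F$ and $\|\psi_n\|_\infty\leqslant\max\{1,\|p\|_\infty\}$. For $\zeta,\xi\in\TT$ and $0\leqslant r<1$ we have $|\xi-\zeta|\leqslant2|\xi-r\zeta|$, so
\[
|\mathcal H(v\kappa_n)(r\zeta)-v(\zeta)h_n(r\zeta)|\leqslant4\Lip(v)\int_\TT\kappa_n\dd m .
\]
Therefore $\limsup_n\|\mathcal H(v\kappa_n)\|_\infty\leqslant2d$, which gives the estimate for $\|\psi_n-p\|_\infty$. Since also $\|\mathcal H(v\kappa_n)\|_2\leqslant2d\|\kappa_n\|_2\to0$, we get $\psi_n\to p$ in $H^2$.
\end{proof}

We can now prove the main theorem of the paper.

\begin{thm}\label{T:main}
Let $\mu$ be a sublogarithmic singular measure, and let $\theta=\theta_\mu$.
\begin{enumerate}
\item Let $R>1$, and give $\mathcal B_R=\{\varphi\in H^\infty:\|\varphi\|_\infty\leqslant R\}$ the metric of $H^2$. Then $A^\theta_\varphi$ is hypercyclic for all $\varphi$ in a dense $G_\delta$ subset of $\mathcal B_R$.
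\item Suppose that $m(\supp\mu)=0$, and give $\mathcal X=\{\varphi\in A(\DD):|\varphi|=1\text{ on }\supp\mu\}$ the uniform metric. Then $A^\theta_\varphi$ is hypercyclic for all $\varphi$ in a dense $G_\delta$ subset of $\mathcal X$.
\end{enumerate}
\end{thm}

By Theorem \ref{T:nec}(b), no symbol in $A(\DD)\setminus\mathcal X$ gives a hypercyclic operator.

\begin{proof}
Both $\mathcal B_R$ and $\mathcal X$ are nonempty complete metric spaces. For nonempty open sets $U,V\subseteq K_\theta$, put
\[
\mathcal G=\{\varphi\in H^\infty:(A^\theta_\varphi)^k(U)\cap V\neq\varnothing\text{ for some }k\geqslant1\}.
\]
The space $K_\theta$ has a countable base. By Lemma \ref{L:dyn}(a) and Baire's theorem, it suffices to show that $\mathcal G\cap\mathcal B_R$ and $\mathcal G\cap\mathcal X$ are open and dense in $\mathcal B_R$ and $\mathcal X$, respectively.

Suppose that $\varphi_n\to\varphi$ in $H^2$ and $\sup_n\|\varphi_n\|_\infty<\infty$. By dominated convergence, $\varphi_n^kf\to\varphi^kf$ in $H^2$ for all $k$ and all $f\in H^2$. In view of \eqref{mod},
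\begin{equation}\label{open}
\varphi\in\mathcal G\quad\Longrightarrow\quad\varphi_n\in\mathcal G\ \text{ for all large }n .
\end{equation}
This proves openness in both cases.

\smallskip
\noindent\textit{Claim.} There is a nonempty compact set $F\subseteq\supp\mu$ with $m(F)=0$ such that every Lipschitz $\psi\in A(\DD)$ which is unimodular on $F$ is a uniform limit of elements of $\mathcal G$.
\smallskip

Polynomials without zeros on $\TT$ are dense in $H^2$. Choose two of them with $P_\theta p\in U$ and $P_\theta q\in V$. If $\nu\leqslant\mu$ is a singular measure, then the inner function $u=\theta/\theta_\nu$ satisfies
\[
\|u-1\|_2^2=2-2u(0)\leqslant2(\mu-\nu)(\TT).
\]
So there is an $\eta\in(0,\mu(\TT))$ such that $P_\theta(up)\in U$ and $P_\theta(uq)\in V$ whenever $(\mu-\nu)(\TT)<2\eta$. As $\mu$ is singular, there is a compact set $F\subseteq\supp\mu$ with $m(F)=0$ and $\mu(\TT\setminus F)<\eta$. Given $\psi$ and any $0<\delta<\eta$, take $\nu$, $b$ and $k$ from Lemma \ref{L:key}. Then $(\mu-\nu)(\TT)<2\eta$ and $(\psi+b)^kup-uq\in\theta H^2$, that is,
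\[
(A^\theta_{\psi+b})^kP_\theta(up)=P_\theta(uq).
\]
Hence $\psi+b\in\mathcal G$. Since $\|b\|_\infty<\delta$, the claim follows.

We now prove density in (a). Polynomials of norm less than $R$ and without zeros on $\TT$ are dense in $\mathcal B_R$. By Lemma \ref{L:correct}, so are the Lipschitz functions $\psi\in A(\DD)$ with $\|\psi\|_\infty<R$ and $|\psi|=1$ on $F$. By the claim, each of these lies in the closure of $\mathcal G\cap\mathcal B_R$.

For (b), fix $\varphi\in\mathcal X$ and put $C=8\|\varphi\|_\infty+9$. We first show the following.
\begin{itemize}
\item[($*$)] If $0<\delta<1/4$, $f\in H^\infty$ and $\|f-\varphi\|_\infty<\delta$, then $f$ is an $H^2$-limit of Lipschitz functions $\psi\in\mathcal X$ with $\|\psi-\varphi\|_\infty<C\delta$.
\end{itemize}
The Fej\'er means of $\varphi$ converge uniformly, and those of $f-\varphi$ are bounded by $\|f-\varphi\|_\infty$. After adding small constants to the Fej\'er means of $f$, we see that $f$ is an $H^2$-limit of polynomials $p$ without zeros on $\TT$ and with $\|p-\varphi\|_\infty<\delta$. Each such $p$ satisfies $\big|\log|p|\big|<2\delta$ on $\supp\mu$. Apply Lemma \ref{L:correct} to $p$ and the set $\supp\mu$, with $d=2\delta$. Since $\ee^{4\delta}-1<8\delta$, this yields ($*$).

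Taking $f=\varphi$ in ($*$) shows that $\varphi$ is a uniform limit of Lipschitz elements of $\mathcal X$. By the claim, for every $0<\delta<1/4$ there is then an $f\in\mathcal G$ with $\|f-\varphi\|_\infty<\delta$. Applying ($*$) and \eqref{open} to this $f$, we find an element of $\mathcal G\cap\mathcal X$ within distance $C\delta$ of $\varphi$. Hence $\mathcal G\cap\mathcal X$ is dense in $\mathcal X$.
\end{proof}

Explicit examples come from Cantor sets. Fix $\alpha>0$ and put $l_n=2^{-n}(n+1)^{-\alpha}$. Start with a closed arc of length $l_0=1$. At step $n$, delete an open middle part from each of the $2^n$ arcs of length $l_n$, leaving two arcs of length $l_{n+1}$. The resulting set $E_\alpha$ has Lebesgue measure zero. Let $\mu_\alpha$ be the probability measure on $E_\alpha$ that gives mass $2^{-n}$ to each arc of generation $n$.

\begin{coro}\label{C:Cantor}
Let $\theta=\theta_{\mu_\alpha}$.
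\begin{enumerate}
\item If $0<\alpha<1$, then there is a $\varphi\in A(\DD)$ such that $A^\theta_\varphi$ and $A^\theta_{\overline\varphi}$ are hypercyclic. In particular, hypercyclic truncated Toeplitz operators exist.
\item If $\alpha>1$, then neither operator is hypercyclic for any $\varphi\in H^\infty$.
\end{enumerate}
\end{coro}

\begin{proof}
An arc of length $l_n$ meets at most two arcs of generation $n$, so its $\mu_\alpha$-measure is at most $2^{1-n}$. Cover $\TT$ by consecutive arcs of this length and estimate the Poisson kernel on each of them. For every $\zeta\in\TT$, this gives
\[
-\log|\theta((1-l_n)\zeta)|\leqslant C2^{-n}/l_n=C(n+1)^\alpha
\]
with an absolute constant $C$. Since $\log(1/l_n)\geqslant n\log2$, the measure $\mu_\alpha$ is sublogarithmic when $\alpha<1$. So (a) follows from Theorem \ref{T:main}(b) and Lemma \ref{L:sym}.

The $2^n$ gaps created at step $n$ have length $l_n-2l_{n+1}\asymp2^{-n}(n+1)^{-\alpha-1}$. Together they contribute $O((n+1)^{-\alpha})$ to $\sum m(I)\log(1/m(I))$. Thus $E_\alpha$ is a Beurling--Carleson set when $\alpha>1$, and (b) follows from Theorem \ref{T:nec} and Lemma \ref{L:sym}.
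\end{proof}

The counterexamples to Herrero's problem in \cite{DR,BM1} have spectra that contain a disk. Shkarin \cite{Shk2} pointed this out and gave an example with spectrum $\{1\}$ on a specially constructed Banach space. Theorem \ref{T:main} yields examples with small spectrum on Hilbert space.

\begin{coro}\label{C:Herrero}
For every $0<\varepsilon<1$ there is a hypercyclic truncated Toeplitz operator $T$ such that $\|T-I\|<\varepsilon$, $\sigma(T)\subseteq\TT$, and $T\oplus T$ is not cyclic. It belongs to a norm continuous one-parameter group, no member of which is weakly mixing.
\end{coro}

\begin{proof}
Let $\theta=\theta_{\mu_{1/2}}$. Since $1\in\mathcal X$, Theorem \ref{T:main}(b) gives a hypercyclic $T=A^\theta_\varphi$ with $\varphi\in\mathcal X$ and $\|\varphi-1\|_\infty<\varepsilon$. Then $\log\varphi\in A(\DD)$, and the group is $t\mapsto A^\theta_{\exp(t\log\varphi)}$. The remaining assertions follow from \eqref{spec} and Lemma \ref{L:sym}.
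\end{proof}

\section{The discrepancy between Toeplitz and truncated Toeplitz operators}\label{S4}

On both the Hardy and the Bergman space, the symbol $a\overline z+c_0+c_1z$ gives a hypercyclic Toeplitz operator as soon as $|a|>|c_1|$ and the image of $\DD$ meets $\TT$; see \cite{Shk3,BL1,Aba,LZZ}. Truncation always destroys this property.

\begin{thm}\label{T:linear}
Let $\theta$ be any nonconstant inner function, and let $\varphi(z)=a\overline z+c_0+c_1z$ with $a,c_0,c_1\in\CC$. Then $A^\theta_\varphi$ is not hypercyclic.
\end{thm}

We reduce the theorem to the case of analytic symbols. The transform that does so goes back to Duren \cite{Dur}, and its numerator appears in the proof of Theorem \ref{T:BL}(b) in \cite{BL2}.

Let $0<|\beta|<1$ and $J(z)=z+\beta/z$. Then $J$ maps the annulus $|\beta|<|z|<1$ onto the interior $\Omega$ of the ellipse $J(\TT)$, and it identifies exactly the points $z$ and $\beta/z$. For $f\in H^2$, put
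\begin{equation}\label{F}
(\mathcal Ff)(J(z))=\frac{zf(z)-(\beta/z)f(\beta/z)}{z-\beta/z},\qquad|\beta|<|z|<1 .
\end{equation}
The right-hand side has removable singularities at $\pm\sqrt\beta$ and is invariant under $z\mapsto\beta/z$. So $\mathcal Ff$ is a well-defined analytic function on $\Omega$. Let $\tau$ be a conformal map of $\DD$ onto $\Omega$. By reflection, $\tau$ is analytic and univalent near $\overline\DD$. Set $Xf=(\mathcal Ff)\circ\tau$.

\begin{lem}\label{L:X}
The operator $X$ is bounded on $H^2$, and $X1=1$. Moreover, $|X\theta|\geqslant(1-|\beta|)/2$ almost everywhere on $\TT$, and
\[
X(S_\theta+\beta S_\theta^*)f=\tau Xf-\langle zf,\theta\rangle X\theta,\qquad f\in K_\theta .
\]
\end{lem}

\begin{proof}
Clearly $X1=1$. The map $\tau^{-1}\circ J$ is conformal near $\TT$, and it preserves $\TT$ and its inner side. On $\TT$ we have $1-|\beta|\leqslant|z-\beta/z|\leqslant2$. If $f$ is a polynomial, then so is $\mathcal Ff$, and \eqref{F} gives $\|Xf\|_2\leqslant C\|f\|_2$. This extends to all of $H^2$, since convergence in $H^2$ implies locally uniform convergence in \eqref{F}. For $f=\theta$, the boundary values of the numerator in \eqref{F} have modulus at least $1-|\beta|$ almost everywhere on $\TT$. This gives the lower bound.

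Finally, for $f\in K_\theta$ we have
\[
(S_\theta+\beta S_\theta^*)f=Jf-\langle zf,\theta\rangle\theta-\beta f(0)/z .
\]
Substitute this into \eqref{F}. The last term contributes nothing to the numerator, and $J(\beta/z)=J(z)$. The stated identity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:linear}]
Suppose that $A^\theta_\varphi$ is hypercyclic. By Lemma \ref{L:sym} we may assume that $|a|\leqslant|c_1|$. If $|a|=|c_1|$, the operator is normal, which is impossible. The case $a=0$ is excluded by Theorem \ref{T:nec}(c). Hence $\beta=a/c_1$ satisfies $0<|\beta|<1$, and $A^\theta_\varphi=c_0I+c_1(S_\theta+\beta S_\theta^*)$.

Let $\vartheta$ be the inner factor of $X\theta$. Assume first that it is nonconstant, and put $Y=P_\vartheta X|_{K_\theta}$. By Lemma \ref{L:X} and \eqref{mod},
\[
YA^\theta_\varphi=A^\vartheta_{c_0+c_1\tau}Y,\qquad YP_\theta1=P_\vartheta X\big(1-\overline{\theta(0)}\theta\big)=P_\vartheta1 .
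\]
So the range of $Y$ contains $P_\vartheta(\tau^n)$ for all $n\geqslant0$. By Runge's theorem, $\tau^{-1}$ is a uniform limit of polynomials on $\overline\Omega$, so the polynomials in $\tau$ are dense in $H^2$. Thus $Y$ has dense range, and $A^\vartheta_{c_0+c_1\tau}$ is hypercyclic. Since $\tau\in\Hol(\overline\DD)$, this contradicts Theorem \ref{T:nec}(c).

Therefore $X\theta$ is outer, and the bound $|X\theta|\geqslant(1-|\beta|)/2$ holds throughout $\DD$. By \eqref{F},
\begin{equation}\label{low}
\liminf_{|z|\to1^-}\big|z\theta(z)-(\beta/z)\theta(\beta/z)\big|>0 .
\end{equation}
The space $K_\theta$ is infinite dimensional by Lemma \ref{L:dyn}(b). Hence the inner function $z\theta$ has a singularity at some $\zeta\in\TT$. The cluster set of an inner function at a singularity is $\overline\DD$ \cite[Theorem II.6.6]{Gar}. In particular, $z_n\theta(z_n)\to(\beta/\zeta)\theta(\beta/\zeta)$ along some sequence $z_n\to\zeta$ in $\DD$. This contradicts \eqref{low}.
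\end{proof}

Theorems \ref{T:nec} and \ref{T:main} leave the following question open. We do not know the answer even for the Cantor measure $\mu_1$.

\begin{ques}
If a nonconstant inner function $\theta$ is cyclic in the Bergman space, is $A^\theta_\varphi$ hypercyclic for some $\varphi\in H^\infty$?
\end{ques}

For general bounded symbols, cyclicity of $\theta$ is not necessary.

\begin{prop}
There are a Blaschke product $B$ and a function $\psi\in L^\infty(\TT)$ such that $A^B_\psi$ is hypercyclic.
\end{prop}

\begin{proof}
Take $\theta$ and $\varphi$ from Corollary \ref{C:Cantor}(a). By Frostman's theorem \cite[Chapter II]{Gar}, $B=(\theta-w)/(1-\overline w\theta)$ is a Blaschke product for some $w\in\DD$. Multiplication by $h=(1-|w|^2)^{1/2}/(1-\overline w\theta)$ is a unitary map of $K_\theta$ onto $K_B$, known as the Crofoot transform \cite[Section 13]{Sar3}. Put $\psi=\varphi/|h|^2$, which is bounded. For $f,g\in K_\theta$,
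\[
\langle A^B_\psi(hf),hg\rangle=\int_\TT\varphi f\overline g\dd m=\langle A^\theta_\varphi f,g\rangle .
\]
So $A^B_\psi$ is unitarily equivalent to $A^\theta_\varphi$.
\end{proof}

\end{document}
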